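\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\def\Z{{\mathbb Z}}
\def\C{{\mathbb C}}
\def\O{{\mathcal O}}
\def\D{{\mathcal D}}
\def\M{{\mathcal M}}
\def\HH{{\mathcal H}}
\def\mm{{\mathfrak m}}

\newcommand{\ind}{{\rm ind}}
\newcommand{\indrad}{{\rm ind}_{\rm rad}}
\newcommand{\indhom}{{\rm ind}_{\rm hom}}
\newcommand{\rindrad}{{\rm rind}_{\rm rad}}
\newcommand{\rad}{{\rm rad}}
\newcommand{\Eu}{{\rm Eu}}
\newcommand{\DR}{{\rm DR}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\Ch}{\operatorname{Ch}}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newenvironment{definition}
{\smallskip\noindent{\bf Definition\/}:}{\smallskip\par}
\newenvironment{corollary}
{\smallskip\noindent{\bf Corollary\/}.}{\smallskip\par}
\newenvironment{remark}
{\smallskip\noindent{\bf Remark\/}.}{\smallskip\par}
\newenvironment{proof}
{\noindent{\bf Proof\/}.}{{ $\square$}\smallskip\par}

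\title{On equivariant indices of 1-forms and the de Rham complex of a singular variety.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Gusein-Zade and Mamedova proved that the equivariant homological index of an invariant holomorphic
1-form on a manifold with an action of a finite group equals its reduced equivariant radial index.
We find the exact relation between these indices on singular varieties. For any isolated singularity
their difference is, up to sign, the reduced equivariant Euler characteristic of the (truncated)
de Rham complex. For the trivial group this answers a question of Ebeling, Gusein-Zade and Seade.
The formula is a special case of an index theorem which allows arbitrary singularities and an
arbitrary coherent complex of forms, and which assumes only that the homological index is defined.
\end{abstract}

{\bf 1. Introduction.}
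Let $(X,0)$ be a germ of a reduced complex analytic variety of pure dimension $n\ge 1$. An isolated
singular point of a holomorphic 1-form $\omega$ on it has a topological invariant, the radial index
\cite{EG05}. If the singular point of $X$ is isolated, it also has an algebraic one, the homological
index \cite{EGS}. Up to sign, the latter is the Euler characteristic of the complex
$\Omega^{\le n}_{X,0}$ of K\"ahler forms of degree at most $n$ with the differential $\omega\wedge$.
The difference $\nu(X,0)$ of the two indices depends only on $X$. Ebeling, Gusein-Zade and Seade
\cite{EGS} asked how it compares with $(-1)^n$ times the reduced Euler characteristic of the de Rham
complex $(\Omega^{\le n}_{X,0},d)$. For a complete intersection both numbers are equal to the Milnor
number (\cite{Greuel, EGS}). In \cite{EGS} they were shown to agree for curves and, by a computer
calculation, for the cone over the rational normal quartic. We know of no general result of this kind.
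Zach \cite{Zach} avoids the undetermined term by using another complex, which computes the Euler obstruction.

If a finite group $G$ acts on $X$ and preserves $\omega$, both indices have versions with values in the
representation ring $R(G)$: \cite{EG15, GM}. The main theorem of Gusein-Zade and Mamedova \cite{GM}
says that these are equal if $X$ is smooth. (For $\omega=df$ this goes back to Wall \cite{Wall}.)
For singular $X$ they propose the difference as an equivariant Milnor number, and they identify it
for complete intersections given by invariant functions.

We show that, for every $G$-variety with an isolated singular point,
\begin{equation}\label{main-eq}
\indhom^G(\omega;X,0)-\rindrad^G(\omega;X,0)=(-1)^n\left(\chi^G(\Omega^{\le n}_{X,0},d)-1\right).
\end{equation}
For smooth $X$ the right hand side is zero by the Poincar\'e lemma, which gives the theorem of \cite{GM}
(not used in our proof). For the trivial group one gets the answer to the question from \cite{EGS}.
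We deduce (\ref{main-eq}) from a statement without any restriction on the singularities
(Theorem~\ref{th-main}). For a coherent complex of forms $K$, the equivariant Euler characteristic of
$(K,\omega\wedge)$, whenever it is defined, is a radial index in which the singular points are counted
with certain weights. If $(K,d)$ has constructible cohomology, the weights are its local equivariant
Euler characteristics. We also obtain a homological formula for the reduced equivariant radial index on
an arbitrary variety, and we show that the equivariant Milnor number need not be the class of a representation.

The proof uses induced $\D$-modules \cite{Saito}, filtered complexes of $\D$-modules \cite{Laumon} and
Kashiwara's local index theorem \cite{K83, BDK}. To treat the group action, we show that the value of the
character at $g$ depends only on the restriction of $\omega$ to the fixed subspace of $g$. We then replace
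$\omega$ by a form which descends along a finite $g$-invariant map. Related microlocal Lefschetz classes were
studied in \cite{Guillermou, RTT}, and local trace functions on fixed point sets, like our functions $w_g$,
appear in \cite{IMT}.

\medskip
{\bf 2. Radial and homological indices with coefficients.}
Let a finite group $G$ act linearly on $V=\C^N$. All objects are considered on a sufficiently small
invariant neighbourhood of the origin, and $\O=\O_V$. We identify elements of $R(G)$ with their
characters. For a bounded complex $C$ of $G$-modules with finite-dimensional cohomology, put
$\chi^G(C)=\sum(-1)^i[H^i(C)]$. We write $G_x$ for the isotropy group of $x$, $V^g$ for the fixed
subspace of $g$, and $I_H^G$ for the induction.

Let $(X,0)\subset(V,0)$ be an invariant variety of pure dimension $n$. Take an invariant complex analytic
Whitney stratification of $X$ with $G_x$ constant along each stratum. An invariant holomorphic 1-form
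$\omega$ on $(V,0)$ has an isolated singular point on $X$ if its restrictions to the strata have no zeroes
outside the origin. In this case ${\rm Re\,}\omega$ can be changed inside a small ball into an invariant
real 1-form $\widetilde\omega$ with finitely many singular points, near each of which it is a radial
extension of its restriction to the stratum (see \cite{EG15, EG21}). Let $m_x$ be the index of this
restriction at a singular point $x$. The reduced equivariant radial index is
$$
\rindrad^G(\omega;X,0)=(-1)^n\sum_{[x]}m_x\,I_{G_x}^G(1),
$$
where $[x]$ runs through the orbits of singular points of $\widetilde\omega$. We shall replace $1$ here
by a variable element of $R(G_x)$. It is convenient to do this without a stratification.

We call a holomorphic 1-form $\omega$ {\em admissible} for a set $\Lambda\subset T^*V$ if its graph
$\Gamma_\omega$ does not meet $\Lambda$ over a punctured neighbourhood of the origin. A germ of a
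constructible function $\varphi:V\to\C$ can be written uniquely as a finite sum $\sum a_Y\Eu_Y$, where
the $Y$ are irreducible germs and $\Eu_Y$ is the local Euler obstruction \cite{MacP}. We call $\omega$
admissible for $\varphi$ if it is admissible for all the (closed) conormal varieties $T^*_YV$ with
$a_Y\ne0$. In this case put
$$
\ind(\omega;\varphi)=\sum_Y(-1)^{\dim Y}a_Y\,(\Gamma_\omega\cdot T^*_YV),
$$
the intersection numbers being taken at the point $\omega(0)$. The functions for which $\omega$ is
admissible form a vector space, and $\ind(\omega;\varphi)$ is linear on it. If $Y$ lies in a linear
subspace $L$, then $T^*_YV$ is the preimage of $T^*_YL$ under the projection $T^*V|_L\to T^*L$.
So, for $\varphi$ supported in $L$, admissibility can be tested on $L$, and
\begin{equation}\label{intrinsic}
\ind(\omega;\varphi)=\ind(\omega|_L;\varphi|_L).
\end{equation}

\begin{definition}
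A {\em weight} is a family $w(x)\in R(G_x)$, $x\in V$, compatible with conjugation and such that, for every
$g\in G$, the function $w_g$ equal to $w(x)(g)$ on $V^g$ and to zero elsewhere is constructible.
An invariant 1-form $\omega$ is admissible for $w$ if it is admissible for all the $w_g$. Its
{\em radial index with the weight} $w$ is then the class function
$\rad^G(\omega;w):g\mapsto\ind(\omega;w_g)$.
\end{definition}

The name is justified by the following version of known results on the Euler obstruction of a 1-form.

\begin{proposition}\label{p-rad}
Let $\omega$ have an isolated singular point on the stratified variety $X$, and let the weight $w$ be
constant along the strata and zero outside $X$. Then $\omega$ is admissible for $w$ and
$$
\rad^G(\omega;w)=\sum_{[x]}m_x\,I_{G_x}^G(w(x)).
$$
In particular, $\rad^G(\omega;1_X)=(-1)^n\rindrad^G(\omega;X,0)$.
\end{proposition}

\begin{proof}
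The value of the right hand side at $g$ is $\sum_x m_xw_g(x)$. The function $w_g$ is constant along the
strata. Hence it is a linear combination of the functions $\Eu_Y$, where $Y$ is the closure of a stratum.
Whitney's condition~(a) shows that $\omega$ is admissible for each $T^*_YV$. It remains to check that
$\ind(\omega;\Eu_Y)=\sum_x m_x\Eu_Y(x)$.

Consider the Euler obstruction of ${\rm Re\,}\omega$ on $Y$ \cite{EG05}. This is the obstruction to
extending ${\rm Re\,}\omega$ from the boundary of the ball to a nowhere vanishing section of the dual
Nash bundle of $Y$. After the addition of a small generic constant form to $\omega$, this section has
$(\Gamma_\omega\cdot T^*_YV)$ zeroes. They lie over the smooth part of $Y$ and have index $(-1)^{\dim Y}$.
So the obstruction equals $\ind(\omega;\Eu_Y)$. It also equals the sum of the local obstructions of
$\widetilde\omega$, which are $m_x\Eu_Y(x)$ by the proportionality theorem \cite{BSS, EG05}.
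\end{proof}

\begin{definition}
A {\em complex of de Rham type} is an $\O$-coherent differential graded module $(K,d)$ over
$(\Omega^\bullet_V,d)$, together with a finite increasing filtration $F$ by coherent graded
$\Omega_V^\bullet$-submodules such that $dF_k\subset F_{k+1}$. It is {\em equivariant} if $G$ acts on it
compatibly with these structures. For a holomorphic 1-form $\omega$ we put
$$
K(\omega)=(\gr K,\ \theta+\omega\wedge),
$$
where $\theta:\gr_kK\to\gr_{k+1}K$ is induced by $d$. The form $\omega$ is {\em admissible} for $K$ if
the stalk $K(\omega)_0$ has finite-dimensional cohomology.
\end{definition}

By the Leibniz rule $\theta$ is $\O$-linear and anticommutes with $\omega\wedge$. Thus $K(\omega)$ is a
complex of coherent sheaves, and admissibility means that it is exact outside the origin. Filtrations are
needed only in the proofs. In the main examples the filtration is trivial ($F_{-1}=0$, $F_0=K$), so that
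$K(\omega)=(K,\omega\wedge)$. These examples are the complex $\Omega^\bullet_X$ of all K\"ahler forms, its
quotient by the torsion, and the truncation $\Omega_X^{\le n}=\Omega_X^\bullet/\Omega_X^{>n}$.
The equivariant homological index of \cite{GM} is
$$
\indhom^G(\omega;X,0)=(-1)^n\chi^G(\Omega^{\le n}_{X,0},\omega\wedge).
$$

\begin{remark}
The top cohomology sheaf of $(\Omega_X^{\le n},\omega\wedge)$ is $\bigwedge^n(\Omega^1_X/\O_X\omega)$.
It is non-zero at every singular point of $X$ and at every zero of $\omega$. So $\indhom^G$ is defined
exactly when $X\setminus\{0\}$ is smooth and $\omega$ has no zeroes on it. For non-isolated singularities
one has to use other complexes.
\end{remark}

\medskip
{\bf 3. Complexes of de Rham type and $\D$-modules.}
We use right modules over the sheaf $\D$ of holomorphic differential operators on $V$, and put
$\DR(\M)=\M\otimes^L_\D\O$. Let $z_i$ be linear coordinates and $\partial_i=\partial/\partial z_i$, so that
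$\gr\D=\O[\xi]=\O[\xi_1,\ldots,\xi_N]$. An equivariant coherent $\D$-module $\M$ has an invariant good
filtration near the origin (take an invariant finite-dimensional space of generators). Its characteristic
variety $\Ch\M\subset T^*V$ is the support of $\gr\M$. We need three known results.
\begin{itemize}
\item[(A)] If $\M$ is holonomic, with the characteristic cycle $\sum c_Y[T^*_YV]$, then $\DR(\M)$ is
constructible and $\chi(\DR(\M)_x)=\sum(-1)^{\dim Y}c_Y\Eu_Y(x)$: \cite{K83, BDK}.
\item[(B)] For a bounded complex of $\D$-modules with coherent cohomology, the union of the characteristic
varieties of the cohomology modules is the microsupport of its de Rham complex (see
\cite[\S10.1]{KS85}, \cite[\S11.3]{KS90}). In particular, if the de Rham complex is constructible,
these modules are holonomic.
\item[(C)] A coherent $\D$-module $\M$ has a largest holonomic submodule $\M_{\rm h}$, compatible with
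restriction to open sets. All irreducible components of $\Ch(\M/\M_{\rm h})$ have dimension greater
than $N$ (Gabber and Kashiwara, see \cite[\S2.4]{K03}).
\end{itemize}

For $\omega=\sum\omega_idz_i$ let $\O_\omega=\O[\xi]/\langle\xi_1-\omega_1,\ldots,\xi_N-\omega_N\rangle$.
Let $P$ be an equivariant coherent $\O[\xi]$-module, and let $\omega$ be invariant and admissible for the
support of $P$. Then
$$
h^G(\omega;P)=\chi^G\left((P\otimes^L_{\O[\xi]}\O_\omega)_0\right)\in R(G)
$$
is defined. It is additive in $P$, and it is zero if $\omega(0)$ is not in the support of $P$.

A complex $K$ of de Rham type gives the complex $\widetilde K=K\otimes_\O\D$ of induced $\D$-modules
\cite{Saito}, with the differential
$$
a\otimes Q\mapsto da\otimes Q+\sum_i(dz_i\wedge a)\otimes\partial_iQ .
$$
This differential does not depend on the coordinates. Since $\D$ is flat over $\O$, one has
\begin{equation}\label{DR}
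\DR(\widetilde K)=\widetilde K\otimes_\D\O=(K,d).
\end{equation}
The tensor product filtrations on the terms of $\widetilde K$ are good. They induce good filtrations on
the cohomology modules $\M^i=\HH^i(\widetilde K)$.

\begin{proposition}\label{p-ind}
Let $K$ be equivariant, and let $\omega$ be invariant and admissible for $K$. Then $\omega$ is admissible
for all $\Ch\M^i$ and
$$
\chi^G(K(\omega)_0)=\sum_i(-1)^ih^G(\omega;\gr\M^i).
$$
\end{proposition}

\begin{proof}
After the filtration of the $i$th term is shifted by $i$, $\widetilde K$ becomes a filtered complex.
The associated graded complex is $E=(\gr K)[\xi]$ with the differential $\theta+\sum\xi_i\,dz_i\wedge$.
The sequence $\xi_i-\omega_i$ is regular on each term of $E$. Therefore
$E\otimes^L_{\O[\xi]}\O_\omega=K(\omega)$.

Suppose that $\omega(x)$ lies in the support of some $\HH^j(E)$, and take the largest such $j$. Then
$H^j(K(\omega)_x)=(\HH^j(E)\otimes\O_\omega)_x$, which is non-zero by Nakayama's lemma. Hence $\omega$ is
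admissible for the supports of all the $\HH^j(E)$, and
$\chi^G(K(\omega)_0)=\sum(-1)^jh^G(\omega;\HH^j(E))$.

The modules $\HH^j(E)_0$ form the first page of the spectral sequence of $\widetilde K_0$. All later pages
are equivariant subquotients of it over the Noetherian ring $\O_0[\xi]$. The increasing chain of
boundaries stabilizes, so the sequence reaches its limit $\gr\M^j_0$ after finitely many steps.
By additivity the alternating sum of the classes $h^G$ is the same on all pages.
\end{proof}

\begin{proposition}\label{p-triv}
Let $K$ be a complex of de Rham type (without a group action) such that $(K,d)$ has constructible
cohomology, and let $\psi(x)=\chi(K_x,d)$. If $\omega$ is admissible for $K$, then it is admissible for
$\psi$ and $\chi(K(\omega)_0)=\ind(\omega;\psi)$.
\end{proposition}

\begin{proof}
By (\ref{DR}) and (B) the modules $\M^i$ are holonomic, and $\psi=\sum(-1)^i\psi_i$, where
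$\psi_i(x)=\chi(\DR(\M^i)_x)$. By Proposition~\ref{p-ind}, $\omega$ is admissible for $\Ch\M^i$.
Serre's Tor formula \cite{Serre} says that $h(\omega;\gr\M^i)$ is the intersection number of
$\Gamma_\omega$ with the characteristic cycle of $\M^i$. By (A) this number is $\ind(\omega;\psi_i)$.
It remains to apply the formula of Proposition~\ref{p-ind}.
\end{proof}

One can also go back from $\D$-modules to complexes of de Rham type.

\begin{proposition}\label{p-back}
Let $\M$ be an equivariant coherent $\D$-module with an invariant good filtration. There is an equivariant
complex $K$ of de Rham type with equivariant quasi-isomorphisms $K\simeq\DR(\M)$ and
$K(\omega)\simeq\gr\M\otimes^L_{\O[\xi]}\O_\omega$ for all invariant $\omega$.
\end{proposition}

\begin{proof}
The complex $\DR(\M)$ is represented by the Spencer complex $S$, where $S^{-j}=\M\otimes_\C\bigwedge^jV$ and
$d(a\otimes v)=-\sum a\partial_i\otimes\iota_iv$. Here $\iota_i$ is the contraction with $dz_i$.
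If $dz_i$ acts as $\iota_i$, then $S$ is a differential graded $\Omega_V^\bullet$-module. It is the union
of the $\O$-coherent differential graded submodules
$$
S_r=\bigoplus_jF_{r-j}\M\otimes{\textstyle\bigwedge^j}V .
$$
The complex $\bigoplus_rS_r/S_{r-1}$ is the Koszul complex of $-\xi_1,\ldots,-\xi_N$ on $\gr\M$.
Its cohomology is coherent over $\O[\xi]$ and is annihilated by the $\xi_i$. Hence there is an $r_0$ such
that, near the origin, $S_r/S_{r-1}$ is exact for all $r>r_0$. Put $K=S_{r_0}$ and
$F_kK=K\cap(F_k\M\otimes\bigwedge^\bullet V)$. Then $K\to S$ is a quasi-isomorphism.

The complex $\gr\M\otimes^L\O_\omega$ is represented by $C=\gr\M\otimes\bigwedge^\bullet V$ with the
differential $\sum(\omega_i-\xi_i)\iota_i$. It is the union of the subcomplexes
$C_r=\bigoplus_{k+j\le r}\gr_k\M\otimes\bigwedge^jV$. One has $C_{r_0}=K(\omega)$ and
$C_r/C_{r-1}=S_r/S_{r-1}$. So $K(\omega)\to C$ is a quasi-isomorphism as well.
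\end{proof}

\medskip
{\bf 4. Reduction to the fixed subspace.}
In this section $G$ is generated by an element $g$ of order $m$, and $L=V^g$. Choose linear coordinates
$x_1,\ldots,x_l,y_1,\ldots,y_c$ such that the $x_i$ are invariant and $g$ multiplies the function $y_j$ by
$\lambda_j\ne1$. Thus $L=\{y=0\}$.

\begin{proposition}\label{p-loc}
Let $P$ be an equivariant coherent $\O[\xi]$-module. Let $\omega$ and $\omega'$ be invariant 1-forms
admissible for its support. If $\omega|_L=\omega'|_L$, then $h^G(\omega;P)(g)=h^G(\omega';P)(g)$.
\end{proposition}

\begin{proof}
The coefficients of the $dy_j$ in an invariant form vanish on $L$. So all the coefficients of $\omega$
and $\omega'$ agree on $L$, and the $\O[\xi]$-modules $\O_\omega/\langle y\rangle$ and
$\O_{\omega'}/\langle y\rangle$ coincide. Denote this module by $Q$. Since $\O_\omega\cong\O$, it has the
equivariant Koszul resolution $\O_\omega\otimes\bigwedge^\bullet W$, where $W$ is the span of the $y_j$.
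Therefore
$$
\chi^G\left((P\otimes^L_{\O[\xi]}Q)_0\right)(g)=h^G(\omega;P)(g)\cdot\prod_j(1-\lambda_j).
$$
The same equation holds for $\omega'$, and the product is not zero.
\end{proof}

Let $V'=\C^N$ have the coordinates $(x,v)$, and let $\pi:V\to V'$ be the finite map
$\pi(x,y)=(x,y_1^m,\ldots,y_c^m)$. One has $\pi\circ g=\pi$. We identify $L$ with
$\pi(L)=\{v=0\}$, so that $\pi^{-1}(L)=L$.

\begin{proposition}\label{p-desc}
Let $\Lambda\subset T^*V$ be a finite union of conormal varieties, and let $\omega$ be an invariant 1-form
admissible for $\Lambda$. There is a holomorphic 1-form $\eta$ on $(V',0)$ such that $\eta|_L=\omega|_L$ and
$\pi^*\eta$ is admissible for $\Lambda$.
\end{proposition}

\begin{proof}
We may assume that $L\ne V$, so that $m\ge2$. Let $\omega|_L=\sum a_i(x)dx_i$. For complex parameters
$t=(t_j,t_{ij})$ put
$$
\eta_t=\sum_ia_i(x)\,dx_i+\sum_jt_j\,dv_j+\sum_{i,j}t_{ij}v_j\,dx_i .
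$$
Let $Z_t$ be the analytic set of the points $z$ with $(\pi^*\eta_t)(z)\in\Lambda$. At the points of $L$
the covectors $\pi^*\eta_t$ and $\omega$ are equal. Hence $Z_t\cap L\subset\{0\}$.

Take a complex analytic Whitney stratification of a neighbourhood of the origin such that each hyperplane
$\{y_j=0\}$ is a union of strata and $\Lambda$ lies in the union of the conormal bundles of the strata.
Let $S$ be a stratum outside $L$. On $S$ each $y_j$ vanishes either identically or nowhere, and at least
one of them vanishes nowhere. So the forms $y_j^{m-1}dy_j$ and $y_j^mdx_i$ span $T_z^*S$ at every $z\in S$.
Thus the map $(z,t)\mapsto(\pi^*\eta_t|_S)(z)$ is transversal to the zero section of $T^*S$.
By Sard's theorem, for almost all $t$ the zeroes of $\pi^*\eta_t|_S$ are non-degenerate for all such $S$.
For these $t$ the analytic set $Z_t$ is at most countable, and therefore discrete.
\end{proof}

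\medskip
{\bf 5. The equivariant index formula for holonomic modules.}
For an equivariant holonomic $\D$-module $\M$, put $w^\M(x)=\chi^{G_x}(\DR(\M)_x)$. On each stratum of a
suitable stratification of $V^g$, the cohomology sheaves of $\DR(\M)$ are local systems on which $g$ acts by
automorphisms. The traces of these are locally constant, so $w^\M$ is a weight.

\begin{theorem}\label{th-hol}
Let $\M$ be an equivariant holonomic $\D$-module with an invariant good filtration. An invariant 1-form
$\omega$ which is admissible for $\Ch\M$ is admissible for $w^\M$, and
$$
h^G(\omega;\gr\M)=\rad^G(\omega;w^\M).
$$
\end{theorem}

\begin{proof}
We compare the values at an element $g$, and may assume that $g$ generates $G$. Take $K$ from
Proposition~\ref{p-back}, and take $\eta$ from Proposition~\ref{p-desc} for $\Lambda=\Ch\M$. The form
$\pi^*\eta$ is invariant and admissible for $K$. By Proposition~\ref{p-loc},
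$$
h^G(\omega;\gr\M)(g)=h^G(\pi^*\eta;\gr\M)(g)=\chi^G\left(K(\pi^*\eta)_0\right)(g).
$$
Since $\pi$ is finite, the functor $\pi_*$ is exact and preserves coherence and constructibility.
So $\pi_*K$ is a complex of de Rham type on $V'$ with constructible cohomology, on which forms act through
$\pi^*$. The action of $g$ on it is $\Omega^\bullet_{V'}$-linear. Hence $\pi_*K$ is the direct sum of its
eigencomplexes $K_\lambda$, $\lambda^m=1$, which are again of de Rham type with constructible cohomology.

As $\pi^{-1}(0)=\{0\}$, the complex $K_\lambda(\eta)_0$ is the $\lambda$-eigenspace of $g$ in
$K(\pi^*\eta)_0$. In particular, $\eta$ is admissible for $K_\lambda$. By Proposition~\ref{p-triv}, $\eta$ is
admissible for the function $\psi(u)=\sum_\lambda\lambda\,\chi((K_\lambda)_u,d)$ on $V'$, and
$$
\chi^G\left(K(\pi^*\eta)_0\right)(g)=\sum_\lambda\lambda\,\chi(K_\lambda(\eta)_0)=\ind(\eta;\psi).
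$$
The number $\psi(u)$ is the alternating trace of $g$ on $\bigoplus_{\pi(z)=u}H^\bullet(K_z,d)$.
For $u\notin L$ the element $g$ fixes no point of $\pi^{-1}(u)$, so $\psi(u)=0$. For $u\in L$ there is
one summand, and $\psi(u)=w^\M_g(u)$. Since $\eta|_L=\omega|_L$, two applications of (\ref{intrinsic}) show
that $\omega$ is admissible for $w_g^\M$ and that $\ind(\eta;\psi)=\ind(\omega;w^\M_g)$.
\end{proof}

\medskip
{\bf 6. Equivariant radial and homological indices on singular varieties.}
Let $K$ be an equivariant complex of de Rham type, and let $\M^i=\HH^i(\widetilde K)$. In general the
cohomology of $(K_x,d)$ is infinite-dimensional. We define the {\em de Rham weight} of $K$ as a finite part
of its Euler characteristic:
$$
w^K(x)=\sum_i(-1)^i\chi^{G_x}\left(\DR(\M^i_{\rm h})_x\right).
$$
It depends neither on a 1-form nor on the filtration. Our main result is the following.

\begin{theorem}\label{th-main}
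Let $K$ be an equivariant complex of de Rham type, and let $\omega$ be an invariant holomorphic 1-form such
that $K(\omega)_0$ has finite-dimensional cohomology. Then $\omega$ is admissible for $w^K$ and
$$
\chi^G(K(\omega)_0)=\rad^G(\omega;w^K).
$$
If $(K,d)$ has constructible cohomology, then $w^K(x)=\chi^{G_x}(K_x,d)$ for all $x$. This condition holds
automatically if $\omega(0)=0$ in $T_0^*V$.
\end{theorem}

\begin{proof}
By Proposition~\ref{p-ind}, $\omega$ is admissible for $\Ch\M^i$. The graph $\Gamma_\omega$ is given by $N$
equations. So an irreducible variety of dimension greater than $N$ which contains $\omega(0)$ meets
$\Gamma_\omega$ in a set of positive dimension at this point. By (C) it follows that
$\omega(0)\notin\Ch(\M^i/\M^i_{\rm h})$. With the induced filtrations we get
$h^G(\omega;\gr\M^i)=h^G(\omega;\gr\M^i_{\rm h})$. Now Proposition~\ref{p-ind} and Theorem~\ref{th-hol}
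give the first statement.

If $(K,d)$ has constructible cohomology, then $\M^i=\M^i_{\rm h}$ by (\ref{DR}) and (B). The spectral sequence
$H^j(\DR(\M^i)_x)\Rightarrow H^{i+j}(K_x,d)$ gives the formula for $w^K$. Finally, let $\omega(0)=0$. The closed
conic set $\Ch(\M^i/\M^i_{\rm h})$ does not contain the zero covector at the origin, so it is empty over a
neighbourhood of the origin. Thus the $\M^i$ are holonomic, and $(K,d)$ has constructible cohomology by (A).
\end{proof}

\begin{theorem}\label{th-iso}
Let $(X,0)$ be a $G$-variety of pure dimension $n$ with at most an isolated singular point. Let $\omega$ be an
invariant holomorphic 1-form without zeroes on $X\setminus\{0\}$. Then
$$
\indhom^G(\omega;X,0)=\rindrad^G(\omega;X,0)+(-1)^n\left(\chi^G(\Omega^{\le n}_{X,0},d)-1\right).
$$
\end{theorem}

\begin{proof}
Take $K=\Omega_X^{\le n}$. Outside the origin it is a resolution of the constant sheaf $\C_X$, so the
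modules $\M^i$ are holonomic there. Since $\dim T_0^*V=N$, they are holonomic at the origin too.
Hence $(K,d)$ has constructible cohomology, and
$$
w^K=1_X+\left(\chi^G(\Omega^{\le n}_{X,0},d)-1\right)\cdot1_{\{0\}} .
$$
Stratify $X\setminus\{0\}$ by the isotropy groups. A $G_x$-invariant covector on $T_xX$ which vanishes on
the invariant vectors is zero. So $\omega$ has an isolated singular point for this stratification. The
statement follows from Theorem~\ref{th-main}, Proposition~\ref{p-rad} and the equation
$\ind(\omega;1_{\{0\}})=(\Gamma_\omega\cdot T_0^*V)=1$.
\end{proof}

In the same way one gets the equality from \cite{GM}, without a correction term, wherever the Poincar\'e
lemma holds.

\begin{corollary}
Let $X$ be a $G$-variety of pure dimension $n$ with arbitrary singularities. Let $K$ be a complex of de Rham
type which is an equivariant resolution of $\C_X$. If an invariant 1-form $\omega$ with an isolated singular
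point on $X$ is admissible for $K$, then $(-1)^n\chi^G(K(\omega)_0)=\rindrad^G(\omega;X,0)$.
\end{corollary}

For example, suppose that each germ $(X,x)$ is quasihomogeneous (with positive weights). This is the case for
normal toric varieties, quotient singularities, generic determinantal varieties and unions of linear subspaces.
Contraction with the Euler vector fields shows that $\Omega^\bullet_X$ and its quotient by the torsion are
resolutions of $\C_X$. A form $\omega$ is admissible for both if near each point $x\ne0$ there is a holomorphic
vector field $v$ on $X$ with $\omega(v)=1$, since contraction with $v$ is then a contracting homotopy
for $\omega\wedge$.

On an arbitrary variety one can use the algebraic local cohomology modules
${\mathcal L}^i=\HH^i_{[X]}(\Omega^N_V)$ instead of forms. They are equivariant holonomic $\D$-modules
\cite{K78}. We endow them with any invariant good filtrations.

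\begin{theorem}\label{th-all}
Let $(X,0)\subset(V,0)$ be any $G$-variety of pure dimension $n$. For every invariant holomorphic 1-form
$\omega$ with an isolated singular point on $X$ the classes $h^G(\omega;\gr{\mathcal L}^i)$ are defined, and
$$
\rindrad^G(\omega;X,0)=\sum_i(-1)^{i+N-n}\,h^G(\omega;\gr{\mathcal L}^i).
$$
\end{theorem}

\begin{proof}
There is a natural isomorphism $\DR(R\Gamma_{[X]}\Omega_V^N)\cong R\Gamma_X\C_V[N]$: \cite{Mebkhout}.
This complex is supported on $X$ and is constructible for any Whitney stratification of $X$. By (B), the
varieties $\Ch{\mathcal L}^i$ lie in the union of the conormal bundles of the strata. So $\omega$ is admissible
for them.

Let $x\in X\cap V^g$, and let $B$ be a small $g$-invariant ball centred at $x$. By the Lefschetz formula, the
alternating trace of $g$ on $H^\bullet(B,B\setminus X)$ is $\chi(B^g)-\chi(B^g\setminus X)$. This equals $1$,
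since the local complement of a non-empty complex analytic germ has Euler characteristic zero. Therefore
$\sum(-1)^iw^{{\mathcal L}^i}=(-1)^N1_X$. It remains to apply Theorem~\ref{th-hol} and Proposition~\ref{p-rad}.
\end{proof}

\medskip
{\bf 7. The equivariant Milnor number of an isolated singularity.}
Let $X$ be as in Theorem~\ref{th-iso}, with $n\ge1$, and let $\mm$ be the maximal ideal of $\O_{X,0}$. Let
$\nu^G(X,0)=\indhom^G(\omega;X,0)-\rindrad^G(\omega;X,0)$ be the equivariant Milnor number of \cite{GM}.
Since $H^0(\Omega^\bullet_{X,0},d)=\C$, Theorem~\ref{th-iso} says that
\begin{equation}\label{nu}
\nu^G(X,0)=[\Omega^n_{X,0}/d\Omega^{n-1}_{X,0}]+\sum_{i=1}^{n-1}(-1)^{n-i}[H^i(\Omega^\bullet_{X,0},d)] .
\end{equation}

\begin{proposition}\label{p-eff}
Let $(X,0)$ be a curve, a complete intersection or a quasihomogeneous singularity, with an arbitrary action of
$G$. Then $\nu^G(X,0)$ is the class of the representation $\Omega^n_{X,0}/d\Omega^{n-1}_{X,0}$, which contains
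$\bigwedge^{n+1}(\mm/\mm^2)$. In particular, in these cases the two indices coincide only if $X$ is smooth.
\end{proposition}

\begin{proof}
For a curve the sum in (\ref{nu}) is empty. Its terms vanish for a complete intersection by \cite{Greuel},
and for a quasihomogeneous germ by the Poincar\'e lemma. The differential $d$ maps
$\Omega^n_{X,0}/d\Omega^{n-1}_{X,0}$ onto
$\Omega^{n+1}_{X,0}/\mm\Omega^{n+1}_{X,0}=\bigwedge^{n+1}(\mm/\mm^2)$. The latter space is zero only for
smooth $X$.
\end{proof}

For the cone over the rational normal quartic one has $\nu=10$ \cite{EGS} and $\dim\mm/\mm^2=5$. Hence
$\nu^G=[\bigwedge^3(\mm/\mm^2)]$ for any $G$. For the cusp $(x,y)=(t^2,t^3)$, let $\Z_5$ act on the function
$t$ by a non-trivial character $\sigma$. The forms $x\,dy$ and $x^2dy$ are a basis of
$\Omega^1_{X,0}/d\O_{X,0}$, so $\nu^G=1+\sigma^2$. This character is not real. Thus, unlike in the smooth case,
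the homological index does not in general come from the Burnside ring.

The first statement of Proposition~\ref{p-eff} does not extend to all isolated singularities.

\begin{proposition}
There is a surface $(X,0)\subset(\C^4,0)$ with an isolated singular point and with an action of a cyclic group $G$
such that the trivial representation has multiplicity $-1$ in $\nu^G(X,0)$.
\end{proposition}

\begin{proof}
The irreducible plane curve $Y=\{x^4+y^5+x^2y^3=0\}$ has the Milnor number $\mu=12$ and the Tjurina number
$\tau=11$. Let $(x(t),y(t))$ be its normalization, and let $X$ be the image of the finite map
$$
(t,s)\mapsto(x,y,u,v)=(x(t),y(t),s,st).
$$
Outside the origin this map is an injective immersion, so the singular point of $X$ is isolated. The group
$\C^*$ acts on $X$ by multiplying $u$ and $v$. Let $G=\Z_m\subset\C^*$.

Since $Y\times\{0\}\subset X\subset Y\times\C^2$, the de Rham complex splits as
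$\Omega^\bullet_{X,0}=\Omega^\bullet_{Y,0}\oplus\Omega_+^\bullet$. Here $\Omega_+^\bullet$ consists of the classes
of forms all of whose monomials have positive degree in $u,v,du,dv$. The Lie derivative along
$u\partial_u+v\partial_v$ is invertible on $\Omega^\bullet_+$ and is homotopic to zero. So $\Omega^\bullet_+$ is
exact, and the only cohomology group of $\Omega_+^{\le2}$ is isomorphic to
$d\Omega^2_+\subset\Omega^3_{X,0}$. This space is finite-dimensional, so only finitely many (positive) degrees
occur in it. If $m$ exceeds all of them, it has no non-zero $G$-invariants. By Theorem~\ref{th-iso} the
multiplicity of the trivial representation is then
$$
\chi(\Omega^\bullet_{Y,0},d)-1=\dim\Omega^2_{Y,0}-\dim\Omega^1_{Y,0}/d\O_{Y,0}=\tau-\mu=-1 .
$$
\end{proof}

\begin{remark}
We do not know whether the integer $\nu(X,0)$ is positive for every isolated singularity. By (\ref{nu}) this is
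now a question about the de Rham complex alone.
\end{remark}

\end{document}
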